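\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage,cleveref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\eps}{\varepsilon}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\polylog}{\mathrm{polylog}}
\newcommand{\adeg}{\overline{\deg}}
\newcommand{\sdeg}{\overline{\deg}^{\,\mathrm{sym}}}
\newcommand{\ACC}{\mathrm{ACC}^0}
\newcommand{\Maj}{\mathrm{Maj}}
\newcommand{\tn}[1]{\left\|#1\right\|_{\T}}

\title{Torus polynomials: MAJORITY below the square root}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
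\maketitle

\begin{abstract}
Bhrushundi, Hosseini, Lovett and Rao proved that \emph{symmetric} torus polynomials need degree $\Omega(\sqrt{n/\log n})$ to approximate MAJORITY with error $1/(20n)$. As a route to $\ACC$ lower bounds, they conjectured the same bound for all torus polynomials. We disprove this conjecture: every symmetric Boolean function is $\eps$-approximated by a torus polynomial of degree $O(n^{1/3}\log^{4/3}(n/\eps))$. We also strengthen their theorem. For symmetric torus polynomials, we raise the lower bound to $\Omega(\sqrt n)$, and we prove it for errors as large as $n^{-1/2-\gamma}$, for any fixed $\gamma>0$. This is tight up to a factor of $O(\sqrt{\log n})$.
\end{abstract}

\section{Introduction}

Whether MAJORITY belongs to $\ACC$, the class of polynomial size, constant depth circuits with AND, OR, NOT and modular counting gates, is a long-standing question in circuit complexity. For a prime modulus, Razborov \cite{Raz87} and Smolensky \cite{Smo87} gave a negative answer using polynomials over finite fields. For general moduli, the algorithmic method of Williams \cite{Wil14} gives lower bounds, but only for functions of much higher complexity.

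Bhrushundi, Hosseini, Lovett and Rao \cite{BHLR19} proposed to extend the polynomial method to $\ACC$ by evaluating real polynomials modulo one. They showed that such \emph{torus polynomials} of polylogarithmic degree approximate all of $\ACC$, and that symmetric ones need degree about $\sqrt n$ to approximate MAJORITY. They conjectured that the symmetry assumption can be removed, and this conjecture has guided much of the later work \cite{KV26,Wes26,OM26}.

This paper settles the conjecture in the negative. It also sharpens the symmetric lower bound, in both the degree and the error. Together, the two results show that symmetry costs a polynomial factor in the degree of MAJORITY.

\subsection{Torus polynomials}

Let $\T=\R/\Z$, and let $\tn{z}$ be the distance from $z$ to the nearest integer. We write $|x|$ for the Hamming weight of $x\in\{0,1\}^n$, and $\log$ for the logarithm in base two. A \emph{torus polynomial} of degree $d$ is a real polynomial of degree $d$, evaluated on $\{0,1\}^n$ and reduced modulo one. It is \emph{symmetric} if it has the form $p(|x|)$ for a univariate real polynomial $p$ of degree $d$.

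\begin{definition}[\cite{BHLR19}]
A torus polynomial $P$ \emph{$\eps$-approximates} $f:\{0,1\}^n\to\{0,1\}$ if $\tn{P(x)-f(x)/2}\le\eps$ for all $x$. We denote the least degree of such a $P$ by $\adeg_\eps(f)$, and the least degree of a symmetric one by $\sdeg_\eps(f)$.
\end{definition}

Let $\Maj_n(x)=1$ if and only if $|x|\ge n/2$. The lower bound of \cite[Corollary 23]{BHLR19} reads
\begin{equation}\label{eq:old}
\sdeg_{1/(20n)}(\Maj_n)=\Omega\big(\sqrt{n/\log n}\big),
\end{equation}
and the conjecture is the following.

\begin{conjecture}[{\cite[Conjecture 5]{BHLR19}}]\label{conj}
$\adeg_{1/(20n)}(\Maj_n)=\Omega\big(\sqrt{n/\log n}\big)$.
\end{conjecture}

Krishan and Vishwanathan \cite{KV26} developed a linear programming approach to \Cref{conj}, and proved that $\adeg_\eps(\Maj_n)=\Omega(\log(1/\eps))$. Wesonga \cite{Wes26} ruled out low-degree approximations whose integer parts lie in a short interval. The best upper bound that we know of is $\sqrt n\cdot\polylog(n/\eps)$. It follows by converting the probabilistic polynomials of Alman and Williams \cite{AW15} with \cite[Lemma 14]{BHLR19}.

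Our main result (\Cref{thm:main} and \Cref{cor:main}) is that every symmetric Boolean function $f$ satisfies
$$
\adeg_\eps(f)=O\big(n^{1/3}\log^{4/3}(n/\eps)\big).
$$
At the error in \Cref{conj} it gives
$$
\adeg_{1/(20n)}(\Maj_n)=O\big(n^{1/3}\log^{2/3}n\,\log\log n\big),
$$
so the conjecture fails by a polynomial factor.

\subsection{Comparison with symmetric torus polynomials}

Krishan and Vishwanathan \cite{KV26} strengthened \eqref{eq:old} for smaller errors. Their error-degree trade-off gives degree $\Omega(\sqrt n)$ at error $1/n^2$. We show in \Cref{thm:lower} that degree $\Omega(\sqrt n)$ is already necessary at error $n^{-1/2-\gamma}$, for any fixed $\gamma>0$, and we give a nearly matching construction in \Cref{thm:symupper}. In particular,
$$
\Omega(\sqrt n)\le\sdeg_{1/(20n)}(\Maj_n)\le O\big(\sqrt{n\log n}\big).
$$
For errors $\eps\ge n^{-1/2}$ we prove the lower bound $\Omega\big(1/(\eps\sqrt{\log(1/\eps)})\big)$.

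Our lower bounds also hold for the delta function $\Delta_{\lceil n/2\rceil}$, where $\Delta_w(x)=1$ if and only if $|x|=w$. It was shown in \cite[Section 4]{BHLR19} that $\sdeg_\eps(\Delta_w)\le\polylog(n/\eps)/\eps$. That bound is therefore optimal up to polylogarithmic factors for $w=\lceil n/2\rceil$ and $\eps\ge n^{-1/2}$.

The lower bound comes from the classical principle, used in the P\'olya--Carlson theorem, that a nonzero integer Hankel determinant has absolute value at least one. Sun and Wang \cite{SW26} recently applied a quantitative form of this principle to the exact real degree of symmetric functions.

\subsection{Comparison with probabilistic polynomials}

Over a single finite field, MAJORITY requires probabilistic degree $\Omega(\sqrt n)$ \cite{Raz87,Smo87}. Our construction gets below this by using all primes of size about $Q\approx n^{1/3}$ together. Ignoring logarithmic factors, it has three ingredients.

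\begin{enumerate}
\item Modulo one, it is enough to build \emph{one-sided} delta functions. These equal $1$ at a weight $s$, nearly vanish at larger weights, and may be large at smaller weights. The unwanted values can be cancelled one weight at a time, with coefficients that remain bounded because they matter only modulo one.
\item A polynomially bounded sum of periodic functions, with prime periods about $Q$, is a one-sided delta function on a window of length $Q^2$.
\item For each of these primes $q$, a few random linear forms modulo $q$ determine $|x|$ to within $n/Q$. This lets us cut off the periodic function of period $q$ beyond the window, without involving a second prime.
\end{enumerate}
The last two ingredients fit together when $n/Q\le Q^2$.

Several of these ideas have earlier sources. Summing over many primes, and summing many scaled-down samples, both appear in \cite{BHLR19}. Estimating the weight from a chain of growing samples is the idea of Alman and Williams \cite{AW15}. Alman, Chan and Williams \cite{ACW16} reached the exponent $1/3$ for probabilistic polynomial \emph{threshold} functions by a similar balance between sampling and a short window. Their polynomials take large, sample-dependent values, and so do not directly give approximations modulo one. The cancellation in the first ingredient is the rounding used in Babai's nearest plane algorithm \cite{Bab86} and in sigma-delta quantization \cite{DD03}. The second ingredient uses the determinant formula for prediction error from the theory of Toeplitz forms \cite{GS58}.

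\subsection{$\ACC$ lower bounds}

Osaki and Mori \cite{OM26} improved the degree bound for $\ACC$ in \cite{BHLR19}, and derived circuit lower bounds for MAJORITY conditional on \Cref{conj}. That hypothesis must now be weakened. The approach itself remains viable, since any super-polylogarithmic degree bound at inverse-polynomial error would place MAJORITY outside $\ACC$. We prove no new lower bound for general torus polynomials, and the following question is open.

\begin{problem}
Is $\adeg_{1/(20n)}(\Maj_n)=n^{\Omega(1)}$? If so, is $1/3$ the right exponent?
\end{problem}

\paragraph{Paper organization.}
\Cref{sec:approx} proves the main upper bound. \Cref{sec:lower} proves the lower bound for symmetric torus polynomials, and \Cref{sec:upper} shows that it is nearly tight.

\section{Approximation of symmetric functions}
\label{sec:approx}

We prove four lemmas and then combine them. Throughout, a \emph{linear form} is a function $\sum_i a_ix_i$ with nonnegative integer coefficients. We use Hoeffding's inequality in the following form: the average of $m$ independent random variables, each in an interval of length $W$, deviates from its mean by more than $\theta$ with probability at most $2\exp(-2m\theta^2/W^2)$.

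\subsection{Periodic functions of linear forms}

The first lemma is the only step of the construction that produces polynomials. It is a multivariate form of a known finite-difference argument; see \cite{Wil06,OM26}. Note that the degree does not depend on the magnitude of $G$.

\begin{lemma}\label{lem:periodic}
Let $q$ be prime, let $r,k\ge1$ be integers, and let $G:\Z^r\to\R$ have period $q$ in each coordinate. For any linear forms $\ell_1,\dots,\ell_r$ there is a torus polynomial $P$ of degree at most $q(r+k)$ such that
$$
\tn{P(x)-G(\ell_1(x),\dots,\ell_r(x))}\le q^{-k}\qquad\forall x\in\{0,1\}^n.
$$
\end{lemma}

\begin{proof}
Let $H=\lfloor q^kG\rfloor$. Then $H$ is integer-valued and periodic, and $|G-q^{-k}H|\le q^{-k}$. Let $S_i$ be the unit shift in coordinate $i$, and let $\partial_i=S_i-1$. We have $(S_i-1)^q\equiv S_i^q-1\pmod q$ as polynomials in $S_i$. So $\partial_i^q$ maps an integer-valued periodic function to $q$ times such a function.

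Consequently, for a multi-index $j=(j_1,\dots,j_r)$, the integer $h_j=(\partial_1^{j_1}\cdots\partial_r^{j_r}H)(0)$ is divisible by $q^{\sum_i\lfloor j_i/q\rfloor}$. In particular, $q^k$ divides $h_j$ whenever $\sum_ij_i>q(r+k)$. For nonnegative integers $y_1,\dots,y_r$, Newton's formula gives the finite expansion
$$
H(y)=\sum_jh_j\prod_{i=1}^r\binom{y_i}{j_i}.
$$
Hence the polynomial
$$
P(x)=q^{-k}\sum_{j_1+\dots+j_r\le q(r+k)}h_j\prod_{i=1}^r\binom{\ell_i(x)}{j_i}
$$
differs from $q^{-k}H(\ell_1(x),\dots,\ell_r(x))$ by an integer at every $x\in\{0,1\}^n$.
\end{proof}

\subsection{Estimating the weight modulo a prime}

Next we construct a single estimate of $|x|$ that can be read off modulo every $q>Q$.

\begin{lemma}\label{lem:estimate}
Let $\kappa\ge1$ and let $Q>0$ satisfy $Q^2\ge32\kappa$. For some $r=O(\log\log Q)$ there exist
\begin{itemize}
\item a random tuple $\omega=(\ell_1,\dots,\ell_r)$ of linear forms,
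\item a real random variable $\tau_\omega(x)$ whose distribution depends only on $|x|$, and
\item a function $D_q:(\Z/q\Z)^r\to\R$ for each integer $q>Q$,
\end{itemize}
such that for every $x$, with probability at least $1-2re^{-2\kappa}$,
$$
\big|\tau_\omega(x)-|x|\big|\le\frac{8n\kappa}{Q}
\qquad\text{and}\qquad
D_q(\omega(x)\bmod q)=\tau_\omega(x)\ \text{ for all }q>Q.
$$
\end{lemma}

\begin{proof}
Let $a=\lfloor\log(Q^2/(16\kappa))\rfloor\ge1$. Put $a_1=a$ and $a_{j+1}=\lceil a_j/2\rceil$, and stop at the first $r$ with $a_r=1$. Then $r=O(\log\log Q)$. The sample sizes $\sigma_j=2^{a-a_j}$ are nondecreasing, and they satisfy
$$
\sigma_1=1,\qquad
\sigma_{j+1}\le\sqrt{2^a\sigma_j}\le\frac Q4\sqrt{\frac{\sigma_j}{\kappa}},\qquad
\sigma_r>\frac{Q^2}{64\kappa}.
$$
Let $\ell_j$ be the sum of $\sigma_j$ variables, chosen uniformly and independently with replacement. Define $\tau_\omega(x)=n\ell_r(x)/\sigma_r$. Its distribution depends only on $|x|$.

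By Hoeffding's inequality, with probability at least $1-2re^{-2\kappa}$ we have
$$
\left|\frac{\ell_j(x)}{\sigma_j}-\frac{|x|}{n}\right|\le\sqrt{\frac{\kappa}{\sigma_j}}\qquad\text{for all }j.
$$
Assume that this event occurs. The case $j=r$ gives the bound on $|\tau_\omega(x)-|x||$. Moreover, for $j<r$ and $q>Q$,
$$
\left|\ell_{j+1}(x)-\frac{\sigma_{j+1}}{\sigma_j}\ell_j(x)\right|\le2\sigma_{j+1}\sqrt{\frac{\kappa}{\sigma_j}}\le\frac Q2<\frac q2 .
$$
Thus $\ell_{j+1}(x)$ is the member of its residue class modulo $q$ that is nearest to $\sigma_{j+1}\ell_j(x)/\sigma_j$. Also $\ell_1(x)\in\{0,1\}$ is the least nonnegative member of its class. Let $D_q$ apply these rules to its $r$ arguments in order, breaking ties by a fixed rule, and output $n/\sigma_r$ times the last integer found. On the above event its output is $\tau_\omega(x)$.
\end{proof}

\subsection{One-sided delta functions}

The next lemma explains why one-sided delta functions suffice. It assumes nothing about $R_s(t)$ for $t<s$.

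\begin{lemma}\label{lem:round}
Suppose that $R_0,\dots,R_n:\{0,\dots,n\}\to\R$ satisfy $|R_s(s)-1|\le\eta$, and $|R_s(t)|\le\eta$ for all $t>s$. Then for every $g:\{0,\dots,n\}\to\R$ there are $c_0,\dots,c_n\in[-1/2,1/2]$ such that
$$
\tn{\sum_{s=0}^nc_sR_s(t)-g(t)}\le\frac{(n+1)\eta}{2}\qquad\forall t\in\{0,\dots,n\}.
$$
\end{lemma}

\begin{proof}
For $t=n,n-1,\dots,0$ in this order, choose $c_t\in[-1/2,1/2]$ congruent to $g(t)-\sum_{s>t}c_sR_s(t)$ modulo one. Then
$$
\sum_sc_sR_s(t)-g(t)\equiv c_t(R_t(t)-1)+\sum_{s<t}c_sR_s(t)\pmod1 .
$$
The right-hand side has at most $n+1$ terms, each of absolute value at most $\eta/2$.
\end{proof}

We now build a one-sided delta function on a window of length nearly $Q^2$ from functions of period at most $2Q$. The essential point is that the summands are only polynomially large.

\begin{lemma}\label{lem:kernel}
There is an absolute constant $c>0$ with the following property. Let $Q$ be a sufficiently large integer, and let $\cP$ be the set of primes in $(Q,2Q]$. There is an integer $L\ge cQ^2/\log Q$ such that, for every $\eta\in(0,1)$, there are functions $K_q:\Z\to\R$ of period $q$, for $q\in\cP$, whose sum $K$ satisfies
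$$
|K(0)-1|\le\eta,\qquad |K(u)|\le\eta\ \text{ for }0<u<L,
$$
and for which $\sum_{q\in\cP}\|K_q\|_\infty\le36Q\eta^{-4}$.
\end{lemma}

\begin{proof}
Let $\mu=|\cP|\le Q$ and $M=\sum_{q\in\cP}(q-1)$. Then $\mu Q\le M\le2Q^2$, and Chebyshev's estimates give $\mu=\Omega(Q/\log Q)$. Set $L=\lfloor M/200\rfloor$ and $N=2L$. Thus $L=\Omega(Q^2/\log Q)$ and $N\le M/100\le Q^2$. Define
$$
\rho_q(u)=\frac{q\cdot\one[q\mid u]-1}{M}=\frac1M\sum_{a=1}^{q-1}e^{2\pi iau/q},
\qquad \rho=\sum_{q\in\cP}\rho_q .
$$
We have $\rho(0)=1$ and $\sum_q\|\rho_q\|_\infty=1$. The $N\times N$ matrix $V=(\rho(u-v))_{0\le u,v<N}$ is real and symmetric, and the exponential formula shows that it is positive semidefinite.

We first show that most eigenvalues of $V$ are large. An integer $1\le u\le N\le Q^2$ has at most one prime divisor in $\cP$. Call it $q_u$, and set $q_u=0$ if there is none. Then $\rho(u)=(q_u-\mu)/M$. Using $\sum_qq\le2M$ and $\mu^2\le M$, we get
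$$
\sum_{u=1}^N\rho(u)^2\le\frac1{M^2}\left(\sum_{q\in\cP}\frac Nq\cdot q^2+N\mu^2\right)\le\frac{3N}{M}\le\frac3{100}.
$$
So the eigenvalues $\lambda_i$ of $V$ satisfy
$$
\sum_i(\lambda_i-1)^2=\sum_{u\ne v}\rho(u-v)^2\le\frac{6N}{100}\le\frac N{16}.
$$
At most $N/4$ of them are therefore smaller than $1/2$. Put $T=36\eta^{-4}$ and $A=I+TV$. All eigenvalues of $A$ are at least $1$, and hence
\begin{equation}\label{eq:det}
\det A\ge(T/2)^{3N/4}=(T/2)^{3L/2}.
\end{equation}

Next, let $A_j$ be the leading $j\times j$ block of $A$, and let $\beta_j=\det A_j/\det A_{j-1}$, where $\det A_0=1$. Since $A$ is a Toeplitz matrix, deleting the first row and column of $A_j$ leaves $A_{j-1}$. By Cramer's rule, $\beta_j=1/(A_j^{-1})_{00}$. As $A_j$ is positive definite, it follows that
$$
\beta_j=\min\{\phi^{\top}A_j\phi:\ \phi\in\R^j,\ \phi_0=1\},
$$
and that the minimizer satisfies $A_j\phi=(\beta_j,0,\dots,0)^\top$. Padding $\phi$ with a zero shows that $\beta_{j+1}\le\beta_j$. Since $\beta_1=1+T\le2T$, we obtain
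$$
\det A=\prod_{j=1}^{2L}\beta_j\le(2T)^L\beta_L^L .
$$
Comparing this with \eqref{eq:det} gives $\beta_L\ge\sqrt T/6=\eta^{-2}$.

Finally, write $\beta=\beta_L$ and let $\phi\in\R^L$ be the corresponding minimizer. Then $\|\phi\|_2^2\le\phi^\top A_L\phi=\beta$. Define
$$
K_q(u)=\frac T\beta\sum_{v=0}^{L-1}\phi_v\,\rho_q(u-v).
$$
For $0\le u<L$, row $u$ of the equation for $A_L\phi$ says that $\phi_u+\beta K(u)=\beta\cdot\one[u=0]$. Hence
$$
\big|K(u)-\one[u=0]\big|=|\phi_u|/\beta\le\beta^{-1/2}\le\eta .
$$
Also $\sum_q\|K_q\|_\infty\le T\|\phi\|_1/\beta\le T\sqrt{L/\beta}\le TQ$, as required.
\end{proof}

\subsection{Symmetric functions}

We can now prove the main result. It applies to every real function of the Hamming weight.

\begin{theorem}\label{thm:main}
Let $n\ge4$, $0<\eps\le1/4$ and $\lambda=\log(n/\eps)$. For every $g:\{0,\dots,n\}\to\R$ there is a torus polynomial $P$ of degree
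$$
O\left((n\lambda\log n)^{1/3}\left(\log\log n+\frac{\lambda}{\log n}\right)\right)
$$
such that $\tn{P(x)-g(|x|)}\le\eps$ for all $x\in\{0,1\}^n$.
\end{theorem}

\begin{proof}
Every function on $\{0,1\}^n$ is a polynomial of degree at most $n$. We may therefore assume that $n$ is large and that $\lambda\le n$. Set
$$
\eta=\frac{\eps}{4(n+1)},\qquad B=36n\eta^{-4},\qquad \kappa=\ln\frac{2nB}{\eta},\qquad Q=\left\lceil C(n\kappa\log n)^{1/3}\right\rceil,
$$
where $C\ge1$ is a constant with $cC^3>16$ and $c$ is as in \Cref{lem:kernel}. Note that $\kappa=\Theta(\lambda)$. For large $n$ we have $n^{1/3}\le Q\le n$ and $Q^2\ge32\kappa$.

Take $\cP$, $L$, $K_q$ and $K$ from \Cref{lem:kernel}, so that $\sum_q\|K_q\|_\infty\le B$. Take $r$, $\omega$, $\tau_\omega$ and $D_q$ from \Cref{lem:estimate}. Since $r\le n$, the failure probability $\delta=2re^{-2\kappa}$ in that lemma is at most $\eta/B$. Our choice of $C$ ensures that
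\begin{equation}\label{eq:window}
\frac{8n\kappa}{Q}<\frac{cQ^2}{2\log n}\le\frac L2 .
\end{equation}

\emph{Step 1: a bounded real function that is close to $g$ modulo one.}
For $0\le s,t\le n$ define
$$
w_s(t)=\Pr_\omega\left[\tau_\omega(x)\le s+L/2\right],\qquad R_s(t)=K(t-s)\,w_s(t),
$$
where $x$ is any input of weight $t$. There are three cases with $t\ge s$.
\begin{itemize}
\item If $t=s$, then $w_s(t)\ge1-\delta$ by \eqref{eq:window}, so $|R_s(t)-1|\le\eta+\delta\le2\eta$.
\item If $s<t<s+L$, then $|R_s(t)|\le|K(t-s)|\le\eta$.
\item If $t\ge s+L$, then $w_s(t)\le\delta$ by \eqref{eq:window}, so $|R_s(t)|\le B\delta\le\eta$.
\end{itemize}
\Cref{lem:round}, applied with $2\eta$, gives $c_0,\dots,c_n\in[-1/2,1/2]$ such that $Y=\sum_sc_sR_s$ satisfies
\begin{equation}\label{eq:e1}
\tn{Y(t)-g(t)}\le(n+1)\eta=\eps/4\qquad\forall t\in\{0,\dots,n\}.
\end{equation}

\emph{Step 2: separating the primes.}
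For $q\in\cP$ define
$$
H_{q,\omega}(x)=\sum_{s=0}^nc_s\,K_q(|x|-s)\cdot\one\big[D_q(\omega(x)\bmod q)\le s+L/2\big],
\qquad H_\omega=\sum_{q\in\cP}H_{q,\omega}.
$$
Let $H'_\omega(x)$ be defined in the same way, with $\tau_\omega(x)$ in place of every $D_q(\omega(x)\bmod q)$. Then $\E_\omega H'_\omega(x)=Y(|x|)$. Both $H_\omega(x)$ and $H'_\omega(x)$ always lie in $[-W/2,W/2]$, where $W=(n+1)B$. By \Cref{lem:estimate} they are equal with probability at least $1-\delta$. Hence
\begin{equation}\label{eq:e2}
\big|\E_\omega H_\omega(x)-Y(|x|)\big|\le W\delta\le\eps/4\qquad\forall x.
\end{equation}

\emph{Step 3: sampling.}
Let $m=\lceil8(n+2)W^2/\eps^2\rceil$ and draw $\omega_1,\dots,\omega_m$ independently. For a fixed $x$, Hoeffding's inequality shows that
\begin{equation}\label{eq:e3}
\left|\frac1m\sum_{i=1}^mH_{\omega_i}(x)-\E_\omega H_\omega(x)\right|\le\eps/4
\end{equation}
fails with probability at most $2e^{-(n+2)}<2^{-n}$. So we can fix samples for which \eqref{eq:e3} holds for all $x$.

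\emph{Step 4: passing to polynomials.}
Each $H_{q,\omega_i}/m$ is a function of $r+1$ linear forms, namely $|x|$ and the forms in $\omega_i$, and it has period $q$ in each of them. Let $k$ be the least integer with $Q^k\ge4mn/\eps$. Since $m$ is polynomial in $n/\eps$ and $Q\ge n^{1/3}$, we have $k=O(\lambda/\log n)$. \Cref{lem:periodic} gives torus polynomials $P_{q,i}$ of degree at most $2Q(r+1+k)$ with
$$
\tn{P_{q,i}(x)-H_{q,\omega_i}(x)/m}\le\frac{\eps}{4mn}\qquad\forall x.
$$
Let $P=\sum_{q,i}P_{q,i}$. This sum has at most $mn$ terms, so $P$ is within $\eps/4$ of $\frac1m\sum_iH_{\omega_i}$ modulo one. Together with \eqref{eq:e1}, \eqref{eq:e2} and \eqref{eq:e3}, this shows that $\tn{P(x)-g(|x|)}\le\eps$ for all $x$. Finally,
$$
\deg P\le2Q(r+1+k)=O\big(Q(\log\log n+\lambda/\log n)\big),
$$
which is the stated bound.
\end{proof}

Taking $g(|x|)=f(x)/2$ gives the bounds announced in the introduction.

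\begin{corollary}\label{cor:main}
Every symmetric $f:\{0,1\}^n\to\{0,1\}$ satisfies $\adeg_\eps(f)=O(n^{1/3}\log^{4/3}(n/\eps))$ for $0<\eps\le1/4$. If $\eps\ge n^{-O(1)}$, then $\adeg_\eps(f)=O(n^{1/3}\log^{2/3}n\,\log\log n)$. In particular, \Cref{conj} is false.
\end{corollary}

\section{Lower bound for symmetric torus polynomials}
\label{sec:lower}

The proof of \eqref{eq:old} in \cite{BHLR19} adds up about $n$ approximations, which is why it needs error $O(1/n)$. We work instead with a determinant, in which the errors enter through their Euclidean norm. This is what allows errors near $n^{-1/2}$.

Write $\partial h(t)=h(t+1)-h(t)$. We start by bounding the volume spanned by the shifts of $\partial^D$.

\begin{lemma}\label{lem:volume}
Let $1\le D<J$ be integers and let $N=J-D$. Let $C$ be the $J\times N$ matrix, indexed from zero, with $C_{v+j,v}=(-1)^{D-j}\binom Dj$ for $0\le j\le D$ and all other entries zero. Then
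$$
\det(C^\top C)\le(eJ/D)^{2D^2}.
$$
\end{lemma}

\begin{proof}
Let $B$ be the $J\times D$ matrix with $B_{ij}=\binom ij$. Since $\partial^D$ annihilates polynomials of degree less than $D$, we have $C^\top B=0$. Hence the square matrix $X=[B\mid C]$ satisfies
$$
(\det X)^2=\det(B^\top B)\det(C^\top C).
$$
Let $U$ be the square matrix whose columns are the first $D$ standard basis vectors, followed by the columns of $C$. It is upper triangular with unit diagonal. The matrix $X^\top U$ is block triangular. Its diagonal blocks are $C^\top C$ and the transpose of $\big(\binom ij\big)_{0\le i,j<D}$, and the latter has determinant one. Thus $\det X=\det(C^\top C)$, which is positive because $C$ has full column rank.

It follows that $\det(C^\top C)=\det(B^\top B)$. Column $j$ of $B$ has Euclidean norm at most $\sum_{i<J}\binom ij=\binom J{j+1}\le(eJ/D)^D$. Hadamard's inequality now gives the bound.
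\end{proof}

\begin{lemma}\label{lem:hankel}
Let $f(x)=F(|x|)$ be a Boolean function with $F(w)=1$ and $F(t)=0$ for all $t<w$. Suppose that a symmetric torus polynomial of degree $d$ $\eps$-approximates $f$, and put $D=d+1$. Then every integer $J$ with $D<J\le\min(w,n-w)$ satisfies
$$
D^2\log\frac{eJ}{D}\ \ge\ (J-D)\log\frac1{2\eps\sqrt J}.
$$
\end{lemma}

\begin{proof}
Write the polynomial as $p(|x|)$. For each $0\le t\le n$ there is an integer $Z(t)\equiv F(t)\pmod2$ such that $h(t)=Z(t)-2p(t)$ satisfies $|h(t)|\le2\eps$. Since $\deg p<D$, we have $\partial^DZ=\partial^Dh$.

Let $N=J-D$ and $t_0=w-J+1$. Consider the $N\times N$ integer matrix
$$
H_{uv}=\partial^DZ(t_0+u+v),\qquad 0\le u,v<N.
$$
It involves only the values $Z(t)$ with $t_0\le t\le w+N-1$, and this range lies in $\{0,\dots,n\}$. If $u+v<N-1$, then $H_{uv}$ involves only values with $t<w$, so it is even. If $u+v=N-1$, then it also involves $Z(w)$, with coefficient one, so it is odd. Thus $\det H$ is odd, and $|\det H|\ge1$.

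On the other hand, $H=EC$, where $C$ is the matrix of \Cref{lem:volume} and $E$ is the $N\times J$ matrix with $E_{ui}=h(t_0+u+i)$. Every row of $E$ has Euclidean norm at most $2\eps\sqrt J$. By the Cauchy--Binet formula and the inequalities of Cauchy--Schwarz and Hadamard,
$$
1\le|\det H|\le\sqrt{\det(EE^\top)\det(C^\top C)}\le(2\eps\sqrt J)^N(eJ/D)^{D^2}.
$$
Taking logarithms proves the lemma.
\end{proof}

It remains to choose $J$.

\begin{theorem}\label{thm:lower}
Let $f$ be $\Maj_n$ or $\Delta_{\lceil n/2\rceil}$.
\begin{enumerate}
\item For every fixed $\gamma>0$ and all $2^{-n}\le\eps\le n^{-1/2-\gamma}$,
$$
\sdeg_\eps(f)=\Omega_\gamma\left(\sqrt{\frac{n\log(1/\eps)}{\log\big(2n/\log(1/\eps)\big)}}\right).
$$
In particular, $\sdeg_\eps(f)=\Omega_\gamma(\sqrt n)$ throughout this range.
\item There is an absolute constant $\eps_0>0$ such that for all $n^{-1/2}\le\eps\le\eps_0$,
$$
\sdeg_\eps(f)=\Omega\left(\frac1{\eps\sqrt{\log(1/\eps)}}\right).
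$$
\end{enumerate}
\end{theorem}

\begin{proof}
Both functions satisfy the hypothesis of \Cref{lem:hankel} with $w=\lceil n/2\rceil$. Let $D=\sdeg_\eps(f)+1$. Take $1\le J\le n/2$ for which $\Lambda=\log(1/(2\eps\sqrt J))$ is positive. The lemma shows that
\begin{equation}\label{eq:dich}
D>J/2\qquad\text{or}\qquad D^2\log(eJ/D)\ge J\Lambda/2 .
\end{equation}

For the first part, let $n$ be large in terms of $\gamma$ and take $J=\lfloor n/2\rfloor$. Since $\eps\le n^{-1/2-\gamma}$, we have $\Lambda=\Omega_\gamma(\log(1/\eps))$. The expression under the square root in the claim is at most $n^2$, so we are done if $D>J/2$. Otherwise, put $y=J/D\ge2$. By \eqref{eq:dich},
$$
\frac{\Lambda y^2}{2J}\le\log(ey)\le2y,
$$
and so $y\le4J/\Lambda$. It follows that $\log(eJ/D)=O_\gamma\big(\log(2n/\log(1/\eps))\big)$. Substituting this into \eqref{eq:dich} gives the claim.

For the second part, take $J=\lfloor1/(16\eps^2)\rfloor\le n/16$, so that $\Lambda\ge1$. Then \eqref{eq:dich} gives
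$$
D\ge\min\left\{\frac J2,\ \sqrt{\frac{J}{2\log(eJ)}}\right\}.
$$
This is the claim once $\eps_0$ is small enough.
\end{proof}

\section{Upper bound for symmetric torus polynomials}
\label{sec:upper}

Symmetric polynomials do not need the sampling in \Cref{thm:main}, so their one-sided delta functions may be exponentially large at smaller weights. We can therefore take them from the following result on the small-error approximation of OR.

\begin{theorem}[Buhrman, Cleve, de Wolf and Zalka \cite{BCWZ99}]\label{thm:or}
For every $0<\eta\le1/3$ there is a univariate real polynomial $R$ of degree $O(\sqrt{n\log(1/\eta)})$ such that $|R(0)-1|\le\eta$, and $|R(u)|\le\eta$ for $u=1,\dots,n$.
\end{theorem}

Here $R$ is one minus the symmetrization of an $\eta$-approximation of OR. For $\eta<2^{-n}$, exact interpolation suffices.

\begin{theorem}\label{thm:symupper}
For $0<\eps\le1/4$, every symmetric $f:\{0,1\}^n\to\{0,1\}$ satisfies
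$$
\sdeg_\eps(f)=O\big(\sqrt{n\log(n/\eps)}\big).
$$
\end{theorem}

\begin{proof}
Write $f(x)=F(|x|)$, and take $R$ from \Cref{thm:or} with $\eta=\eps/(n+1)$. Apply \Cref{lem:round} with $R_s(t)=R(t-s)$ and $g=F/2$. The resulting polynomial $\sum_sc_sR(|x|-s)$ is symmetric, has degree at most $\deg R$, and $\eps$-approximates $f$.
\end{proof}

For $2^{-n}\le\eps\le n^{-1/2-\gamma}$, \Cref{thm:lower,thm:symupper} determine $\sdeg_\eps(\Maj_n)$ up to a factor of
$$
O_\gamma\Big(\sqrt{\log\big(2n/\log(1/\eps)\big)}\Big)\le O_\gamma\big(\sqrt{\log n}\big).
$$
We do not know whether this factor can be removed.

\begin{thebibliography}{BCWZ99}

\bibitem[ACW16]{ACW16}
J.~Alman, T.~M. Chan and R.~Williams.
Polynomial representations of threshold functions and algorithmic applications.
In \emph{FOCS}, 2016. arXiv:1608.04355.

\bibitem[AW15]{AW15}
J.~Alman and R.~Williams.
Probabilistic polynomials and Hamming nearest neighbors.
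In \emph{FOCS}, 2015. arXiv:1507.05106.

\bibitem[Bab86]{Bab86}
L.~Babai.
On Lov\'asz' lattice reduction and the nearest lattice point problem.
\emph{Combinatorica}, 6, 1986.

\bibitem[BCWZ99]{BCWZ99}
H.~Buhrman, R.~Cleve, R.~de Wolf and C.~Zalka.
Bounds for small-error and zero-error quantum algorithms.
In \emph{FOCS}, 1999.

\bibitem[BHLR19]{BHLR19}
A.~Bhrushundi, K.~Hosseini, S.~Lovett and S.~Rao.
Torus polynomials: an algebraic approach to ACC lower bounds.
In \emph{ITCS}, 2019. arXiv:1804.08176. Statement numbers follow the conference version.

\bibitem[DD03]{DD03}
I.~Daubechies and R.~DeVore.
Approximating a bandlimited function using very coarsely quantized data: a family of stable sigma-delta modulators of arbitrary order.
\emph{Annals of Mathematics}, 158, 2003.

\bibitem[GS58]{GS58}
U.~Grenander and G.~Szeg\H{o}.
\emph{Toeplitz Forms and Their Applications}.
University of California Press, 1958.

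\bibitem[KV26]{KV26}
V.~Krishan and S.~Vishwanathan.
Lower bounds and separations for torus polynomials.
In \emph{ITCS}, 2026. See also arXiv:2607.12346.

\bibitem[OM26]{OM26}
S.~Osaki and R.~Mori.
Low-degree torus approximations of the AND function and $\ACC$ circuits.
arXiv:2611.32163, 2026.

\bibitem[Raz87]{Raz87}
A.~A. Razborov.
Lower bounds on the size of bounded depth circuits over a complete basis with logical addition.
\emph{Mathematical Notes}, 41, 1987.

\bibitem[Smo87]{Smo87}
R.~Smolensky.
Algebraic methods in the theory of lower bounds for Boolean circuit complexity.
In \emph{STOC}, 1987.

\bibitem[SW26]{SW26}
X.~Sun and C.~Wang.
Degree lower bounds for symmetric Boolean functions: breaking the prime-gap barrier.
arXiv:2611.26446, 2026.

\bibitem[Wes26]{Wes26}
S.~Wesonga.
Majority and torus polynomials: bounded-lift lower bounds and explicit constructions.
arXiv:2610.19174, 2026.

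\bibitem[Wil06]{Wil06}
R.~M. Wilson.
A lemma on polynomials modulo $p^m$ and applications to coding theory.
\emph{Discrete Mathematics}, 306, 2006.

\bibitem[Wil14]{Wil14}
R.~Williams.
Nonuniform ACC circuit lower bounds.
\emph{Journal of the ACM}, 61, 2014.

\end{thebibliography}

\end{document}
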